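# The sharp structural condition for Modica's gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cozzi, Farina and Valdinoci proved Modica's pointwise gradient bound for bounded entire solutions of $\operatorname{div}\nabla L(\nabla u)=W'(u)$ when $L=B\circ H$ is a smooth elliptic Lagrangian of Wulff type. We show that in the plane the bound needs no such structure. In higher dimensions it holds whenever the sublevel sets of the Legendre transform of $L$ are homothetic. Neither result needs smoothness, ellipticity bounds or growth conditions. Conversely, if $n\ge3$, every smooth, elliptic, superlinear Lagrangian that violates the homothety condition has a periodic solution, for some double-well potential, that violates the bound.

## 1. Introduction

Consider the equation
$$\operatorname{div}\nabla L(\nabla u)=W'(u)\quad\text{in }\mathbb R^n,\qquad n\ge2. \tag{1.1}$$
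Put $E(p)=p\cdot\nabla L(p)-L(p)$. For a bounded solution $u$, *Modica's estimate* is
$$E(\nabla u)\le W(u)-\min_I W,\qquad I=[\inf u,\sup u]. \tag{M}$$

### Previous results

Modica [M] proved the estimate for $L=|p|^2/2$, and Caffarelli, Garofalo and Segala [CGS] proved it for $L=B(|p|)$; see also [DG]. Farina and Valdinoci [FV] treated $L=H^2/2$ with $H$ positively 1-homogeneous.

Cozzi, Farina and Valdinoci [CFV, Theorems 1.1 and 1.2] proved (M), with rigidity in the equality case, for *Wulff-type* Lagrangians $L=B\circ H$. They assume that $B$ and $H$ are $C^{3,\beta}$ away from the origin and that $W\in C^{2,\beta}$. They also assume that $D^2L$ either has $p$-Laplace type bounds or is smooth and nondegenerate through the origin.

Later, Andrews and Xiong [AX] used two-point functions to treat viscosity solutions of isotropic equations on manifolds, and Wulff-type equations on Finsler manifolds. Cavaterra, Dipierro, Farina, Gao and Valdinoci [CDFGV] treated isotropic operators with nonstandard growth and general sources. De Rosa and Pigati [DP] proved a version with an error term for anisotropic Allen–Cahn energies on manifolds. For systems the estimate can fail [S].

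To my knowledge, in all previous results the gradient enters the Lagrangian through a single smooth, possibly asymmetric, norm. I also know of no earlier counterexample for the scalar equation (1.1) with convex $L$.

### New results

Throughout we assume:

**(L)** $L:\mathbb R^n\to[0,\infty)$ is convex, $L(0)=0$, and $s\mapsto L(sp)$ is strictly convex on $[0,\infty)$ for each $p\neq0$.

Since $L$ need not be differentiable, we set
$$E(p)=\min_{X\in\partial L(p)}X\cdot p-L(p).$$
A *solution* of (1.1) is a bounded Lipschitz function $u$ for which some measurable field $X\in\partial L(\nabla u)$ satisfies $\operatorname{div}X=W'(u)$ in distributions.

Let $L^*$ be the Legendre transform of $L$, and let $K_t=\{L^*\le t\}$. The homothety condition is:

**(H)** For each $t>0$ there are $r(t)>0$ and $z(t)\in\mathbb R^n$ with $K_t=z(t)+r(t)K_1$.

**Theorem 1.** *Let $W\in C^1(\mathbb R)$. Suppose that $n=2$ or that (H) holds. Then every solution satisfies (M) at every point where it is differentiable.*

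For the equality case we use:

**(S)** $L\in C^1(\mathbb R^n)\cap C^3(\mathbb R^n\setminus\{0\})$, and $D^2L>0$ away from the origin.

**Theorem 2.** *In Theorem 1, assume also (S) and $u\in C^1$. Suppose equality holds in (M) at one point of a component $\Omega$ of $\{\nabla u\ne0\}$. Then equality holds throughout $\Omega$. Moreover, for some $\nu\neq0$, the set $\Omega$ is a union of hyperplanes orthogonal to $\nu$, and $u|_\Omega$ is a function of $\nu\cdot x$.*

**Theorem 3.** *Let $n\ge3$. Let $L\in C^\infty(\mathbb R^n)$ be superlinear, with $D^2L>0$ everywhere. If (H) fails, there are a smooth $W\ge0$ and a smooth periodic solution $u$ such that $E(\nabla u)>W(u)$ somewhere. One can take $W$ to have exactly two zeros, both nondegenerate.*

*Thus, for such $L$, estimate (M) holds for all potentials and all solutions if and only if (H) holds.*

These theorems go beyond the known results in four ways.

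1. Every $L=B\circ H$ satisfying (L) satisfies (H) with $z=0$, by (2.1) below. The solutions in [CFV] are Lipschitz and $C^1$ by [CFV, Proposition 3.1]. So Theorems 1 and 2 contain Theorems 1.1 and 1.2 of [CFV], with $W=-F$. The bound now also covers crystalline $H$, arbitrary increasing strictly convex $B$, and merely continuous $W'$.

2. In the plane no structure is needed. For example, $L=|p_1|^a+|p_2|^b$ is allowed for all $a,b>1$.

3. Condition (H) is strictly weaker than Wulff type. An example is
$$L(p)=\max_{t\ge0}\Big(\sqrt{2t}\,|p|+\frac{t}{1+t}\,p_1-t\Big).$$
Here $K_t$ is the ball of radius $\sqrt{2t}$ centred at $te_1/(1+t)$.

4. If $L$ in Theorem 3 is even, then (H) holds exactly when $L$ is radial after a linear change of variables (see the end of §6). For example, (M) holds for $\sum_i(1+3u_i^2)u_{ii}=W'(u)$ in $\mathbb R^2$, but fails in $\mathbb R^3$ for a suitable $W$.

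Necessity of (H) is claimed only in the smooth class of Theorem 3.

## 2. Preliminaries

We write $M[e]=M[e,e]$ for a bilinear form $M$. For $t\ge 0$, let $\sigma_t(p)=\max_{X\in K_t}X\cdot p$ be the support function of $K_t$. By [R, Theorem 13.5],
$$\sigma_t(p)=\inf_{h>0}h\big(t+L(p/h)\big)\qquad(t>0). \tag{2.1}$$
In particular $\sigma_t(p)\ge\min(t,L(p))$, so $0\in\operatorname{int}K_t$ for $t>0$.

**Lemma 2.1.**

(a) *The function $t\mapsto\sigma_t(p)$ is concave, nondecreasing, and differentiable for $t>0$. Its derivative $h_t(p)$ is jointly continuous, positively 1-homogeneous in $p$, and tends to $0$ as $t\to\infty$. If $L$ is superlinear, then $h_t(p)>0$ for $p\ne0$.*

(b) *We have $L(p)=\max_{t\ge0}(\sigma_t(p)-t)$. For $t>0$, $E(p)\le t$ if and only if $h_t(p)\le1$.*

(c) *If $h_t(p)=1$, every $X\in K_t$ with $X\cdot p=\sigma_t(p)$ belongs to $\partial L(p)$.*

*Proof.* Concavity and monotonicity follow from the definition. For $p\neq0$, the function $h\mapsto hL(p/h)$ is strictly convex by (L), so its conjugate (2.1) is differentiable. Joint continuity follows because derivatives of differentiable concave functions converge when the functions converge to a differentiable limit. By (2.1), $h_t(p)\le\sigma_t(p)/t\to0$. If $L$ is superlinear, then $L^*$ is finite. Hence $\sigma_t(p)\to\infty$ for $p\neq0$, and concavity gives $h_t(p)>0$.

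Next,
$$L(p)=\max_X\big(X\cdot p-L^*(X)\big)=\max_{t\ge0}\ \max_{X\in K_t}\,(X\cdot p-t).$$
The maximizing pairs are exactly those with $X\in\partial L(p)$ and $t=L^*(X)=X\cdot p-L(p)$. Thus $E(p)$ is the smallest maximizer of the concave function $\sigma_t(p)-t$. This gives (b) and (c). ∎

Assume (S), and let $p\ne0$ and $t=E(p)$. Near $(t,p)$, the function $h=h_t(p)$ is determined by $E(p/h)=t$, and $\nabla\sigma_t(p)=\nabla L(p/h)$. Hence $\sigma$ is $C^3$ there. Put
$$A=D^2L(p),\qquad \lambda=1/A[p],\qquad Y=\nabla h_t(p),\qquad S=D^2\sigma_t(p).$$
Differentiating these two relations and using $\nabla E=Ap$ gives
$$Y=\lambda Ap,\qquad p\cdot Y=1,\qquad A=S+\lambda^{-1}Y\otimes Y. \tag{2.2}$$
The form $S$ is nonnegative, with kernel $\mathbb Rp$.

We also use a weighted inequality. Let $w\ge0$ be bounded and Lipschitz. Let $\Xi$ be a bounded field with bounded divergence on a neighbourhood of $\operatorname{supp}w$. With $\chi=e^{-\varkappa|x-x_0|}$ and $\varkappa>0$, integration by parts gives
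$$\int\chi w\operatorname{div}\Xi\le-\int\chi\,\Xi\cdot\nabla w+\varkappa\|\Xi\|_\infty\int\chi w. \tag{2.3}$$
Taking $\varkappa$ small, we obtain:
$$\text{if }\ \Xi\cdot\nabla w\ge0\ \text{ and }\ \operatorname{div}\Xi\ge\text{const}>0\ \text{ on }\{w>0\},\quad\text{then }w\equiv0. \tag{2.4}$$

In §§3–5 we normalize $\min_IW=0$.

## 3. Proof of Theorem 1 in the plane

The proof compares $u$ with one-dimensional solutions, in the spirit of the classical planar nodal-set arguments of Bernstein and Radó.

Adding $(|p|-R)_+^2$ to $L$, with $R>\operatorname{Lip}u$, changes neither the equation for $u$ nor $E(\nabla u)$. So we may assume that $L$ is superlinear. Let $s_0=u(0)$. For $\nu\ne0$ and $c>0$ define
$$\tau_{\nu,c}(x)=\nu\cdot x-\int_{s_0}^{u(x)}h_{W(s)+c}(\nu)\,ds.$$

**Lemma 3.1.** *The sets $\{\tau_{\nu,c}>0\}$ and $\{\tau_{\nu,c}<0\}$ are connected.*

*Proof.* Write $\tau=\tau_{\nu,c}$. Since $\tau-\nu\cdot x$ is bounded, there is exactly one component of $\{\tau>0\}$ on which $\tau$ is unbounded. Suppose that $\tau$ is bounded on another component $\Omega$.

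For small $\epsilon>0$, the function $V(s)=W(s)+c+\epsilon s$ is positive near $I$. Put
$$\psi(s)=\int_{s_0}^sh_{V(s')}(\nu)\,ds',\qquad \tau_\epsilon=\nu\cdot x-\psi(u).$$
As $\epsilon\to0$, $\tau_\epsilon\to\tau$ uniformly. Fix $\epsilon$ so that $M:=\sup_\Omega\tau_\epsilon>\sup_{\partial\Omega}\tau_\epsilon$. For $m<M$ close to $M$, set
$$\Omega'=\Omega\cap\{\tau_\epsilon>m\},\qquad v(x)=\psi^{-1}(\nu\cdot x-m).$$
The function $v$ is defined on an open strip containing $\overline{\Omega'}$. It satisfies $0<v-u\le C(M-m)$ in $\Omega'$ and $v=u$ on $\partial\Omega'$.

Choose $\bar X\in K_{V(v)}$ with $\bar X\cdot\nu=\sigma_{V(v)}(\nu)$, as a measurable function of $\nu\cdot x$. Since $\nabla v=\nu/h_{V(v)}(\nu)$, Lemma 2.1(c) gives $\bar X\in\partial L(\nabla v)$. The divergence of $\bar X$ is the derivative of $\sigma_{V(v)}(\nu)$ with respect to $\nu\cdot x$, which is $V'(v)$. So, for $m$ close to $M$,
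$$\operatorname{div}(\bar X-X)=W'(v)-W'(u)+\epsilon\ge\epsilon/2\quad\text{in }\Omega'.$$
Since $\partial L$ is monotone, (2.4) applies to $w=(v-u)\mathbf 1_{\Omega'}$. It gives $\Omega'=\emptyset$, a contradiction.

For $\{\tau<0\}$, use $V=W+c-\epsilon s$ and exchange the roles of $u$ and $v$. ∎

Suppose that (M) fails at a point of differentiability, which we take to be $0$. Then $p_0=\nabla u(0)\ne0$ and $E(p_0)>W(s_0)$. Let $p_0^\perp$ be the rotation of $p_0$ by a right angle, and put $\nu_b=p_0+bp_0^\perp$. By Lemma 2.1 there are $0<c_1<c_2$ and $b_0>0$ such that
$$h_{W(s_0)+c_1}(\nu_b)>1>h_{W(s_0)+c_2}(\nu_b)\qquad(|b|\le b_0).$$
Let $(b,c)$ range over the boundary $\Gamma$ of $[-b_0,b_0]\times[c_1,c_2]$, and write $\tau=\tau_{\nu_b,c}$. Then $\tau(0)=0$ and
$$\nabla\tau(0)=\big(1-h_{W(s_0)+c}(\nu_b)\big)p_0+bp_0^\perp.$$
The signs on the four sides show that $\omega=\nabla\tau(0)/|\nabla\tau(0)|$ is a continuous map $\Gamma\to S^1$ of degree $\pm1$.

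The first-order expansion of $\tau$ at $0$ is uniform on $\Gamma$. So there is $\rho_0>0$ such that, for all parameters in $\Gamma$,
$$\tau(\rho\omega)>0>\tau(-\rho\omega)\qquad(0<\rho\le\rho_0).$$
Fix also a large multiple $q$ of $p_0$ with $\tau(q)>0$ for all parameters.

By Lemma 3.1, the set $\{\tau<0\}\cup\{0\}$ is connected and unbounded. Hence every loop in $\{\tau>0\}$ has winding number zero about $0$. The connected open set $\{\tau>0\}$ therefore carries a unique continuous branch of $\arg x$ with a prescribed value at $q$. Let $\Theta(b,c)$ be its value at $\rho_0\omega$.

A path from $q$ to $\rho_0\omega$ in $\{\tau>0\}$ stays in this set under small changes of the parameters and of its endpoint. So $\Theta$ is continuous on $\Gamma$. It is a real-valued lift of $\omega$, which contradicts $\deg\omega\ne0$. ∎

## 4. Proof of Theorem 1 under (H)

We use the two-point method, with a perturbation of the one-dimensional profile as in [AX]. Two further ingredients are needed. A resolvent approximation handles nonsmooth $L$, and a continuity argument handles the moving centres $z(t)$.

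Let $H=\sigma_1$, and let $\gamma$ be the gauge of $K_1$. Then
$$\sigma_t(p)=r(t)H(p)+z(t)\cdot p.$$
Adding the identities for $p$ and $-p$ shows that $r$ is concave, nondecreasing and $C^1$, with $r'(t)\to0$ as $t\to\infty$. Hence $z$ is also $C^1$, and $h_t\ge0$ gives
$$|z'|\le Cr'. \tag{4.1}$$

### 4.1. Two approximations

**Smoothing $L$.** Let $\tilde K$ be a smooth convex body of positive curvature with $K_1\subset\tilde K\subset(1+1/j)K_1$. Denote its support function by $\tilde H$ and its gauge by $\tilde\gamma$. With a mollifier $\rho_j$ supported in $[0,1/j]$, put
$$\tilde r(t)=\int r(t+s)\rho_j(s)\,ds+\frac{\sqrt t}{j},\qquad \tilde z(t)=\int z(t+s)\rho_j(s)\,ds.$$
Then $(\tilde r,\tilde z)\to(r,z)$ in $C^1_{\rm loc}(0,\infty)$ as $j\to\infty$. The function $\tilde\sigma_t(p)=\tilde r(t)\tilde H(p)+\tilde z(t)\cdot p$ equals
$$\int\sigma_{t+s}(p)\rho_j\,ds+(\tilde H-H)(p)\int r(t+s)\rho_j\,ds+\frac{\sqrt t}{j}\tilde H(p).$$
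For $p\ne0$, it follows that $\partial_t^2\tilde\sigma<0$ and that $\partial_t\tilde\sigma$ decreases from $\infty$ to $0$.

Thus $\tilde L(p)=\sup_{t>0}(\tilde\sigma_t(p)-t)$ is convex, and smooth for $p\ne0$. At the maximizing $t$, where $\partial_t\tilde\sigma_t(p)=1$, implicit differentiation gives
$$D^2\tilde L(p)=\tilde r(t)D^2\tilde H(p)+\frac{Y\otimes Y}{|\partial_t^2\tilde\sigma_t(p)|}>0,\qquad Y=\tilde z'(t)+\tilde r'(t)\nabla\tilde H(p). \tag{4.2}$$
The last two terms in the decomposition of $\tilde\sigma$ add up to at most $\theta(1+t)$, where $\theta=C|p|/j$. By (2.1), if $\theta<1$,
$$L(p)\le\tilde L(p)\le(1-\theta)L\big(p/(1-\theta)\big)+\theta+1/j.$$
So $\tilde L\to L$ locally uniformly.

**Smoothing $u$.** Call a smooth function $\Lambda$ on $\mathbb R^n$ *regular* if its Hessian is bounded and uniformly positive definite. Every finite convex function is a locally uniform limit of regular functions, with $C^2_{\rm loc}$ convergence where it is smooth. To see this, replace it outside a large ball by a Lipschitz convex extension, mollify, and add a small multiple of $|p|^2$.

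**Lemma 4.1.** *For each $\eta>0$ there are $R,\epsilon>0$ with the following property. If $\Lambda$ is regular and $|\Lambda-L|\le\epsilon$ on $B_R$, there is $v\in C^2(\mathbb R^n)$ with*
$$|v-u|\le\eta,\qquad|\nabla v|\le R,\qquad|\operatorname{div}\nabla\Lambda(\nabla v)-W'(v)|\le\eta.$$

*Proof.* Since $W'$ is locally uniformly continuous, it suffices to prove this with $W'(u)$ in place of $W'(v)$. Choose a smooth $g$ with bounded derivatives and $|g-u+W'(u)|\le\eta/4$. Put $R=1+\operatorname{Lip}g+\operatorname{Lip}u$.

The uniformly elliptic equation
$$v-\operatorname{div}\nabla\Lambda(\nabla v)=g$$
has a bounded $C^2$ solution with bounded gradient. Indeed, solve on large balls with zero boundary values by minimization. Then use $|v|\le\sup|g|$ and interior De Giorgi–Nash and Schauder estimates [GT] to pass to the limit. Applying (2.4) to $(v(\cdot+e)-v-|e|\operatorname{Lip}g-\eta')_+$, for all $e\in\mathbb R^n$ and $\eta'>0$, gives $\operatorname{Lip}v\le\operatorname{Lip}g$.

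Let $\Xi=\nabla\Lambda(\nabla v)-X$. For $\epsilon\le1$, convexity gives $|\Xi|\le C$ with $C$ independent of $\Lambda$, and $\Xi\cdot\nabla(v-u)\ge-2\epsilon$. Also $|\operatorname{div}\Xi-(v-u)|\le\eta/4$. Apply (2.3) to $\pm\Xi$ and $w=(\pm(v-u)-\eta/2)_+$, with $\varkappa=\eta/(4C)$. This yields
$$\int\chi w^2\le2\epsilon\int\chi .$$
The function $w$ is $2R$-Lipschitz and the centre $x_0$ is arbitrary. So $w\le\eta/4$ everywhere if $\epsilon$ is small. Hence $|v-u|\le3\eta/4$ and $|\operatorname{div}\Xi|\le\eta$. ∎

### 4.2. The two-point inequality

Let $J$ be a compact interval containing $I$ in its interior. Let $\delta>0$, and let $V\in C^1(J)$ be a positive solution of
$$V'(s)=W'(s)-\delta s\,r(V(s)). \tag{4.3}$$
Let $a$ and $\zeta$ be primitives of $r'(V)$ and $z'(V)$. Define
$$\Phi(x,y)=y-x-\zeta(u(y))+\zeta(u(x)),$$
$$Z(x,y)=a(u(y))-a(u(x))-\gamma(\Phi(x,y)).$$

**Lemma 4.2.** *If $|\Phi(x,y)|\ge\theta|y-x|$ for some $\theta>0$ and all $x,y$, then $Z\le0$.*

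*Proof.* Suppose that $\sup Z=4m>0$. The function $a$ is nondecreasing, and both $a$ and $u$ are Lipschitz. So there is $d>0$ such that
$$u(y)-u(x)\ge2d,\qquad|\Phi(x,y)|\ge2d\qquad\text{on }\{Z\ge m\}.$$

*Step 1: almost maxima.* Fix $\eta$ small, and then $j$ large. Take regular functions $\Lambda_i\to\tilde L$ as above. For large $i$, Lemma 4.1 gives corresponding functions $v_i$. Define $\Phi_i,Z_i$ like $\Phi,Z$, with the same $V$ but with $v_i,\tilde r,\tilde z,\tilde\gamma$ in place of $u,r,z,\gamma$.

The functions $Z$ and $Z_i$ are negative unless $|y-x|\le C$. On that set, $Z_i-Z$ and $\Phi_i-\Phi$ are uniformly small. We may therefore assume that $\sup Z_i\ge3m$ and
$$v_i(y)-v_i(x)\ge d,\qquad d\le|\Phi_i|\le C\qquad\text{on }\{Z_i>2m\}.$$
In particular $Z_i$ is $C^2$ on this set. Maximizing $Z_i$ minus a small multiple of $\sqrt{1+|x|^2+|y|^2}$, we find points $(x_i,y_i)$ in it with
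$$|\nabla Z_i|\le1/i,\qquad D^2Z_i\le \mathrm{Id}/i.$$

Pass to a subsequence along which the values of $v_i$ at $x_i,y_i$ converge to $s_x,s_y$, its gradients converge to $p_x,p_y$, and $\Phi_i(x_i,y_i)\to\Phi_0\ne0$. Then $s_y-s_x\ge d$. Put $\xi=\nabla\tilde\gamma(\Phi_0)$. The vector $N=\nabla\tilde H(\xi)$ is parallel to $\Phi_0$, so $D^2\tilde\gamma(\Phi_0)N=0$.

For $\bullet\in\{x,y\}$, evaluate at $t=V(s_\bullet)$ the quantities
$$h_\bullet=\partial_t\tilde\sigma_t(\xi)>0,\qquad \ell_\bullet=-\partial_t^2\tilde\sigma_t(\xi)>0,\qquad r_\bullet=\tilde r(t),$$
$$z'_\bullet=\tilde z'(t),\qquad Y_\bullet=\tilde z'(t)+\tilde r'(t)N.$$
The first-order conditions give $h_\bullet p_\bullet=\xi$. Hence $p_\bullet\cdot Y_\bullet=1$, and $V(s_\bullet)$ is the maximizing $t$ in (4.2) for $p_\bullet$.

*Step 2: second derivatives.* The bound on $D^2Z_i$ bounds $D^2v_i(y_i)$ from above and $D^2v_i(x_i)$ from below. At these points $\operatorname{tr}(D^2\Lambda_i(\nabla v_i)D^2v_i)$ is bounded, and the coefficient matrices converge to $D^2\tilde L(p_\bullet)>0$. So both Hessians are bounded, and we may assume that they converge to $U_x,U_y$.

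Put $Q_\bullet=h_\bullet U_\bullet-\ell_\bullet V'(s_\bullet)\,p_\bullet\otimes p_\bullet$. In the limit, the second-order condition says that for all $e_x,e_y\in\mathbb R^n$,
$$Q_y[e_y]-Q_x[e_x]\le D^2\tilde\gamma(\Phi_0)\big[e_y-(p_y\cdot e_y)z_y'-e_x+(p_x\cdot e_x)z_x'\big].$$
The right side vanishes for $(e_x,e_y)=(0,Y_y)$, for $(Y_x,0)$, and for $(e,e)$ with $e\perp\xi$. Therefore
$$Q_y[Y_y]\le0\le Q_x[Y_x],\qquad Q_y\le Q_x\ \text{ on }\xi^\perp.$$
The matrix $D^2\tilde H(\xi)$ is nonnegative with range $\xi^\perp$. So the numbers $\kappa_\bullet=\operatorname{tr}(D^2\tilde H(\xi)Q_\bullet)$ satisfy $\kappa_y\le\kappa_x$.

By (4.2) and homogeneity,
$$\operatorname{tr}\big(D^2\tilde L(p_\bullet)U_\bullet\big)=r_\bullet\kappa_\bullet+V'(s_\bullet)+Q_\bullet[Y_\bullet]/\ell_\bullet.$$
The left side is within $\eta$ of $W'(s_\bullet)$. Using (4.3), we obtain
$$\frac{\delta s_y\,r(V(s_y))-\eta}{\tilde r(V(s_y))}\le\kappa_y\le\kappa_x\le\frac{\delta s_x\,r(V(s_x))+\eta}{\tilde r(V(s_x))}.$$
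Since $d$ does not depend on $\eta$ or $j$, this contradicts $s_y-s_x\ge d$ when $\eta$ is small and $j$ is large. ∎

### 4.3. Conclusion

Fix $c_1>0$, and choose $J$ so that $W\ge-c_1/4$ on $J$. By (4.1), there is $c_2>c_1$ with $|z'(t)|\operatorname{Lip}u\le1/2$ for $t\ge c_2/2$.

For $c\in[c_1,c_2]$, let $V_c$ solve (4.3) with $V_c=W+c$ at the left endpoint of $J$. Fix $\delta$ so small that all these solutions exist on $J$ and satisfy $|V_c-W-c|\le c_1/4$. They depend continuously on $c$, and $V_c\ge c/2$. We attach the subscript $c$ to the corresponding $a,\zeta,\Phi,Z$.

The set $\mathcal C=\{c\in[c_1,c_2]:Z_c\le0\}$ is closed. It contains $c_2$, by Lemma 4.2 with $\theta=1/2$.

It is also relatively open. If $c\in\mathcal C$ and $u(y)\ge u(x)$, then (4.1) gives
$$|y-x|\le|\Phi_c|+C\big(a_c(u(y))-a_c(u(x))\big)\le C'|\Phi_c|.$$
Since $\Phi_c$ is antisymmetric, $|y-x|\le C'|\Phi_c|$ holds for all $x,y$. Moreover,
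$$|\Phi_{c'}-\Phi_c|\le\|\zeta_{c'}'-\zeta_c'\|_\infty\,(\operatorname{Lip}u)\,|y-x|.$$
So Lemma 4.2 applies to every $c'$ near $c$. It follows that $c_1\in\mathcal C$.

Let $u$ be differentiable at $x$, with $p=\nabla u(x)\ne0$, and put $t=V_{c_1}(u(x))$. For $p\cdot e=1$, take $y=x+\rho e$ in $Z_{c_1}\le0$ and let $\rho\downarrow0$. This gives
$$r'(t)\le\gamma(e-z'(t)).$$
Thus the hyperplane $\{p\cdot e=1\}$ misses the interior of $z'(t)+r'(t)K_1$. This convex set has support function $h_t\ge0$, so it contains $0$. It either has nonempty interior or equals $\{0\}$. In both cases it lies in $\{p\cdot e\le1\}$, that is, $h_t(p)\le1$.

By Lemma 2.1(b), $E(p)\le W(u(x))+5c_1/4$. Letting $c_1\to0$ proves (M). The case $p=0$ is trivial. ∎

## 5. Proof of Theorem 2

We follow the $P$-function strategy of [M, CGS, CFV], using an identity that does not involve $W''$.

In $\Omega$ the equation is locally uniformly elliptic, with continuous coefficients and bounded right side. Difference quotients and $L^q$ theory give $u\in W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$.

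Use the notation of (2.2) at $p=\nabla u$, $t=E(\nabla u)$. Put
$$U=D^2u,\qquad P=E(\nabla u)-W(u),\qquad \dot Y=\partial_t\nabla h_t(p).$$
We have $D^2h_t(p)=\mu S$ for a continuous scalar $\mu$. Under (H), $\mu=r'(t)/r(t)$, which is positive by (4.1) and $h_t(p)=1$. For $n=2$ the relation holds because both symmetric matrices annihilate $p$, and $S\neq0$.

With $X=\nabla L(\nabla u)$, the chain rule and (2.2) give
$$DX=AU,\qquad DY=(\mu S+\lambda^{-1}\dot Y\otimes Y)U,\qquad \nabla P=\lambda^{-1}UY-W'(u)p.$$
Since $\operatorname{tr}(AU)=W'(u)$, it follows that
$$F:=(DX)Y-(\operatorname{div}X)Y=\lambda A\nabla P,\qquad \operatorname{tr}(SU)=-Y\cdot\nabla P. \tag{5.1}$$
The identity
$$\operatorname{div}\big((DX)Y-(\operatorname{div}X)Y\big)=\operatorname{tr}(DX\,DY)-\operatorname{div}X\operatorname{div}Y$$
holds for smooth fields, and so for $W^{1,2}_{\rm loc}$ fields by approximation.

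Consider the symmetric bilinear form $\langle M,N\rangle=\operatorname{tr}(MUNU)-\operatorname{tr}(MU)\operatorname{tr}(NU)$. It satisfies $\langle Y\otimes Y,Y\otimes Y\rangle=0$ and $\langle A,b\otimes Y\rangle=Ub\cdot F$ for every vector $b$. Hence $\langle A,S\rangle=\langle S,S\rangle+\lambda^{-1}UY\cdot F$, and we obtain
$$\operatorname{div}(\lambda A\nabla P)=\mu\Big(\operatorname{tr}\big((SU)^2\big)-(\operatorname{tr}SU)^2\Big)+U(\dot Y+\mu Y)\cdot A\nabla P. \tag{5.2}$$

If $n=2$, the bracket vanishes because $S$ has rank one. Under (H), we have $\mu>0$ and $\operatorname{tr}((SU)^2)=|S^{1/2}US^{1/2}|^2\ge0$. In both cases (5.1) and (5.2) give
$$\operatorname{div}(\lambda A\nabla P)\ge b\cdot\nabla P,\qquad b\in L^q_{\rm loc}(\Omega)\ \text{ for all }q<\infty.$$
The strong maximum principle holds for such inequalities when $q>n$ [T]. By Theorem 1, $P\le0$, and $P$ vanishes at a point of $\Omega$. So $P\equiv0$ in $\Omega$.

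Now (5.1) and (5.2) give $S^{1/2}US^{1/2}=0$ in both cases. Thus $U[e,e']=0$ for all $e,e'\perp p$. Also $UY=\lambda W'(u)p$, so $U[e,Y]=0$ for $e\perp p$. Since $p\cdot Y=1$, we conclude that $Ue=0$ for all $e\perp p$.

Therefore $\nabla u/|\nabla u|$ is a constant vector $\nu$ in $\Omega$. Both $u$ and $\nabla u$ are then locally constant on the intersection of $\Omega$ with any hyperplane orthogonal to $\nu$. By continuity of $\nabla u$, each component of this intersection is open and closed in the hyperplane, so it is the whole hyperplane. ∎

## 6. Proof of Theorem 3

We construct a periodic one-dimensional solution with two transverse neutral modes. One mode resonates near the maximum of the solution and the other near its minimum. When (H) fails, their superposition violates (M) to first order. A bifurcation argument then turns this superposition into an exact solution.

### Step 1. Choice of directions

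Since $L$ is superlinear, every ray from the origin meets every set $\{E=t\}$. By §2, $\sigma_t(\nu)$ is smooth for $t>0$ and $\nu\ne0$, and $D^2\sigma_t(\nu)$ has rank $n-1\ge2$.

Suppose that $D^2\sigma_t=\rho\,D^2\sigma_1$ for a scalar function $\rho$ on $\mathbb R^n\setminus\{0\}$. Symmetry of third derivatives gives $\rho_k(\sigma_1)_{ij}=\rho_i(\sigma_1)_{kj}$. Since the rank is at least two, $\nabla\rho=0$. Hence $\sigma_t-\rho\sigma_1$ is linear, and $K_t$ is homothetic to $K_1$.

As (H) fails, there are therefore $\nu$ and $t_0$ such that $D^2\sigma_{t_0}(\nu)$ and $D^2\sigma_1(\nu)$ are not proportional. Scale $\nu$ so that $D^2L(0)[\nu]=1$. Let $W_0$ be the affine function on $[-1,1]$ with end values $1$ and $t_0$. Put
$$Q(k)=\min_{c\in\mathbb R}D^2L(0)[k+c\nu],\qquad m_k(s)=D^2\sigma_{W_0(s)}(\nu)[k].$$
For $k\notin\mathbb R\nu$ both are positive, and we set
$$F_k(s)=\int_{-1}^sm_k\Big/\int_{-1}^1m_k.$$

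The set of pairs $(k_+,k_-)$ with $F_{k_+}\not\equiv F_{k_-}$ is open and nonempty. For such pairs, $\nu,k_+,k_-$ are linearly independent. Avoiding countably many proper algebraic sets, choose a pair such that, for $(j,l)\in\mathbb Z^2$,
$$\begin{aligned}Q(jk_++lk_-)=Q(k_+)&\ \Longrightarrow\ (j,l)=(\pm1,0),\\ Q(jk_++lk_-)=Q(k_-)&\ \Longrightarrow\ (j,l)=(0,\pm1).\end{aligned} \tag{6.1}$$
Exchanging the labels if necessary, we have $F_{k_+}(s_*)>F_{k_-}(s_*)$ for some $s_*\in(-1,1)$.

Let $\rho(s)>0$ solve $E(\rho\nu)=W_0(s)$, and put $\beta=1/(\rho^3D^2L(\rho\nu)[\nu])$. Let $G_\pm\ge0$ be the unique solutions of
$$(G_\pm'/m_{k_\pm})'=\beta G_\pm,\qquad G_\pm(\pm1)=1,\quad G_\pm(\mp1)=0. \tag{6.2}$$
Set $\omega_\pm=\sqrt{1+Q(k_\pm)}$.

Multiplying both $k_\pm$ by a common factor changes neither (6.1) nor $F_{k_\pm}$. As this factor tends to zero, $G_+\to F_{k_+}$, $G_-\to1-F_{k_-}$ and $\omega_\pm\to1$. So we can fix $k_\pm$ with $1<\omega_\pm<2$ and
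$$G_+(s_*)+G_-(s_*)>\max_\pm\frac{\omega_\pm}{\sin(\pi\omega_\pm/2)}. \tag{6.3}$$

### Step 2. The potential and the linearized equation

For small $\epsilon>0$, choose a smooth $W$ such that:

- $W=W_0$ for $|s|\le1-\epsilon^4$;
- $c\epsilon^2\le W\le C$ on $[-1,1]$, with $c,C>0$ independent of $\epsilon$;
- for $\pm s\ge1$,
$$W(s)=\frac{\epsilon^2}2-\frac12\Big(\omega_\pm(|s|-1)+\epsilon\cos\frac{\pi\omega_\pm}2\Big)^2.$$

Then $W$ is positive exactly between two simple zeros $s_-<-1$ and $s_+>1$. So (1.1) has a solution $v(\tau)$, $\tau=\nu\cdot x$, with $E(v'\nu)=W(v)$, which oscillates between $s_-$ and $s_+$ with some minimal period $T$.

One period consists of two *arcs*, where $|v|\le1$, and two *caps*, where $\pm v\ge1$. We call their four common endpoints *junctions*. Let $v(\tau_\pm)=s_\pm$, and let $\tau_*$ be the point of the ascending arc where $v=s_*$.

Put
$$A=D^2L(v'\nu),\qquad\alpha=A[\nu],\qquad\vartheta_k=A[\nu,k]/\alpha,\qquad q_k=\min_cA[k+c\nu].$$
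The function $f(\nu\cdot x)e^{ik\cdot x}$ solves the linearization of (1.1) at $v$ exactly when $g=f\exp(i\int_0^\tau\vartheta_k)$ solves the Hill equation
$$(\alpha g')'=(W''(v)+q_k)g. \tag{6.4}$$
The function $f$ is $T$-periodic exactly when $g$ has Floquet multiplier $\exp(i\int_0^T\vartheta_k)$. Adding $c\nu$ to $k$ leaves (6.4) unchanged and adds $c$ to $\vartheta_k$.

Define
$$\psi=\alpha(v'g'-v''g),\qquad\eta=g/v'.$$
Since $\alpha v''=W'(v)$, we have
$$\psi'=q_kv'g,\qquad\text{and}\qquad \eta'=\frac{\psi}{\alpha v'^2}\ \text{ where }v'\neq0. \tag{6.5}$$
Using $\nabla E(p)=D^2L(p)p$, the first variation of $E(\nabla u)-W(u)$ in the direction $fe^{ik\cdot x}$ is
$$\psi\,e^{-i\int_0^\tau\vartheta_k}\,e^{ik\cdot x}. \tag{6.6}$$

### Step 3. Transfer matrices as $\epsilon\to0$

All limits in this step are locally uniform in $k$.

*Arcs.* Use the parameter $ds=|v'|\,d\tau$. Then (6.5) becomes
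$$\eta_s=\frac{\psi}{\alpha|v'|^3},\qquad\psi_s=q_k|v'|\,\eta.$$
The coefficients are independent of $\epsilon$ outside two layers of width $\epsilon^4$, and are $O(\epsilon^{-3})$ inside them. So they converge in $L^1$, and the fundamental matrices for $(\eta,\psi)$ converge uniformly. By (2.2) and homogeneity, the limit system on the ascending arc is
$$\eta_s=\beta\psi,\qquad\psi_s=m_k\eta. \tag{6.7}$$
For $k\notin\mathbb R\nu$, the limit coefficients on both arcs are positive. Hence the lower left entries $C_\uparrow(k)$ and $C_\downarrow(k)$ of the limit transfer matrices are positive.

*Caps.* On the cap $\pm v\ge1$, write $\omega=\omega_\pm$ and translate $\tau_\pm$ to $0$. Put
$$y=\frac{|v|-1}{\epsilon}+\frac{\cos(\pi\omega/2)}{\omega},\qquad\hat g=\pm\epsilon g.$$
Then $\alpha y''=-\omega^2y$, with $y(0)=1/\omega$ and $y'(0)=0$. Also $v'=O(\epsilon)$, so $\alpha\to1$ and $q_k\to Q(k)$. Thus $y\to\omega^{-1}\cos\omega\tau$ in $C^2$, and the cap converges to $[-\pi/2,\pi/2]$. The limit of (6.4) is
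$$\hat g''+\kappa^2\hat g=0,\qquad\kappa^2=1+Q(k_\pm)-Q(k)<4.$$
Moreover $\epsilon^2\eta=\hat g/y'$ and $\psi=\alpha(y'\hat g'-y''\hat g)$. So the transfer matrix across the cap converges in the variables $(\epsilon^2\eta,\psi)$. Solving with initial data $(0,1)$ shows that the upper right entry of the limit is
$$b_\pm(k)=-\frac{\sin\pi\kappa}{\kappa\,\sin^2(\pi\omega_\pm/2)}.$$
Here $\kappa^{-1}\sin\pi\kappa$ is an entire function of $\kappa^2$. Its only zero with $\kappa^2<4$ is the simple zero $\kappa^2=1$. So $b_\pm(k)$ vanishes exactly when $Q(k)=Q(k_\pm)$, and changes sign there. Also $b_\pm(0)>0$.

*A full period.* In the variables $(\epsilon^2\eta,\psi)$, the arc matrices multiplied by $\epsilon^2$ converge to $\begin{pmatrix}0&0\\C_\uparrow&0\end{pmatrix}$ and $\begin{pmatrix}0&0\\C_\downarrow&0\end{pmatrix}$. The monodromy matrix of (6.4) is real and has determinant one. Its trace $\Delta_\epsilon(k)$ satisfies
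$$\epsilon^4\Delta_\epsilon(k)\longrightarrow C_\uparrow(k)\,C_\downarrow(k)\,b_+(k)\,b_-(k). \tag{6.8}$$

### Step 4. The two modes

By (6.1), the limit in (6.8) changes sign at $k_\pm$ along the ray through $k_\pm$. So there are $c_\pm\to1$ with $\Delta_\epsilon(c_\pm k_\pm)=0$. At these vectors the Floquet multipliers are $i$ and $-i$.

Add a multiple of $\nu$ to $c_\pm k_\pm$ to obtain $\hat k_\pm$ with $\exp(i\int_0^T\vartheta_{\hat k_\pm})=i$. For $k=\hat k_\pm$, the periodic solutions $f$ then form a complex line, spanned by some $f_\pm$. Denote the associated functions by $g_\pm$ and $\psi_\pm$. The moduli $|\psi_\pm|$ are periodic. Normalize each so that its maximum over the four junctions is $1$.

**Claim A.** *For small $\epsilon$, the function $\Psi=|\psi_+|+|\psi_-|$ satisfies*
$$\Psi(\tau_*)>\max\{\Psi(\tau_+),\Psi(\tau_-)\}.$$

*Proof.* Consider the mode $+$. Since $C_\uparrow,C_\downarrow>0$, the bounds on $\psi_+$ at the ends of each arc bound $\eta$ on that arc. So $\epsilon^2\eta\to0$ at every junction.

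On the lower cap, $b_-(k_+)\ne0$ forces the incoming value of $\psi_+$ to tend to $0$. Hence $\psi_+\to0$ on the whole lower cap.

On the upper cap, $\kappa=1$ and $\hat g\to0$ at the ends. Along a subsequence, $\hat g\to c\cos\tau$, and so
$$\psi_+\to c\,(\sin\omega_+\tau\,\sin\tau+\omega_+\cos\omega_+\tau\,\cos\tau).$$
Both end values of this limit equal $c\sin(\pi\omega_+/2)$, which has modulus $1$ by the normalization. Comparing (6.7) with (6.2), we conclude that
$$|\psi_+(\tau_-)|\to0,\qquad|\psi_+(\tau_*)|\to G_+(s_*),\qquad|\psi_+(\tau_+)|\to\frac{\omega_+}{\sin(\pi\omega_+/2)}.$$
The same holds with the signs exchanged. The claim now follows from (6.3). ∎

**Claim B.** *For small $\epsilon$, the following holds for all $k=j\hat k_++l\hat k_-$ with $(j,l)\in\mathbb Z^2$. If $|j|+|l|\ge2$, there is no nonzero periodic solution $f$. If $j=l=0$, the periodic solutions are the multiples of $v'$.*

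*Proof.* Suppose that $f$ is periodic, so that $\alpha\operatorname{Re}(\bar gg')$ is periodic. On the arcs, (6.5) shows that
$$\operatorname{Re}(\bar\eta\psi)=\alpha\operatorname{Re}(\bar gg')-\alpha\frac{v''}{v'}|g|^2$$
is nondecreasing. At the junctions, $v''/v'=y''/y'$ is bounded uniformly in $\epsilon$. Multiplying (6.4) by $\bar g$ and integrating over the caps therefore gives
$$\sum_\pm\int_{\text{cap}_\pm}\Big(\alpha|g'|^2+(q_k-\omega_\pm^2)|g|^2\Big)\le C\sum_{\text{junctions}}|g|^2.$$
On the caps, $\alpha\ge1/2$ and $q_k\ge Q(k)/2$. By the trace inequality, $g\equiv0$ whenever $Q(k)\ge M$, for some $M$ independent of $\epsilon$.

This leaves a fixed finite set of pairs $(j,l)$. For those with $|j|+|l|\ge2$, (6.1) and (6.8) give $|\Delta_\epsilon(k)|\to\infty$. So no multiplier has modulus one.

For $k=0$, $\psi$ is constant and $g=v'$ is a solution. Over one period, $\epsilon^2\eta$ changes by $(b_+(0)+b_-(0)+o(1))\psi$. Periodicity forces $\psi=0$, which means that $g$ is a multiple of $v'$. ∎

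From now on, fix $\epsilon$ so that both claims hold.

### Step 5. Exact solutions

We use Lyapunov–Schmidt reduction, with a two-parameter form of the argument of Crandall and Rabinowitz [CR].

Let $\mathbb T=(\mathbb R/T\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(\tau,\theta_+,\theta_-)$. For $\mu\in\mathbb R^2$ put
$$\nabla_\mu=\nu\,\partial_\tau+\sum_\pm(\hat k_\pm+\mu_\pm\nu)\,\partial_{\theta_\pm},\qquad \mathcal J_\mu(U)=\int_{\mathbb T}L(\nabla_\mu U)+W(U).$$
The Euler–Lagrange equation is elliptic, because $\nu,\hat k_+,\hat k_-$ are independent. Every critical point $U\in C^{2,1/2}(\mathbb T)$ gives a smooth periodic solution of (1.1):
$$u(x)=U\big(\nu\cdot x,\ (\hat k_++\mu_+\nu)\cdot x,\ (\hat k_-+\mu_-\nu)\cdot x\big).$$

The function $v$ is critical for every $\mu$. Expand in Fourier series in $\theta_\pm$. By Step 4, the kernel of the linearization at $v$, for $\mu=0$, is
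$$\mathbb Rv'\oplus\mathcal N,\qquad\mathcal N=\Big\{\sum_\pm\operatorname{Re}\big(a_\pm f_\pm e^{i\theta_\pm}\big):a\in\mathbb C^2\Big\}.$$

Restrict $\mathcal J_\mu$ to $v+\{v'\}^\perp$, with orthogonality in $L^2(\mathbb T)$. A constrained critical point $U$ near $v$ is a true critical point. Indeed, $\mathcal J_\mu'(U)=cv'$ for some constant $c$. Translation invariance gives $c\int v'\partial_\tau U=0$, so $c=0$.

The linearization is a self-adjoint elliptic operator on a compact manifold. So the implicit function theorem in Hölder spaces solves the part of the equation orthogonal to the kernel. It gives a smooth family
$$U(a,\mu)=v+\sum_\pm\operatorname{Re}\big(a_\pm f_\pm e^{i\theta_\pm}\big)+O\big(|a|(|a|+|\mu|)\big).$$
This function is a critical point whenever $a$ is critical for the reduced function $\mathcal R(a,\mu)=\mathcal J_\mu(U(a,\mu))$.

Translations in $\theta_\pm$ show that $\mathcal R$ is invariant under separate rotations of $a_+$ and $a_-$. It therefore suffices to find critical points of its restriction to real $a$ with $a_\pm\neq0$. This restriction is even in each variable, so
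$$\partial_{a_\pm}\mathcal R=a_\pm\mathcal G_\pm(a,\mu),$$
where $\mathcal G_\pm$ is smooth and $\mathcal G_\pm(0,0)=0$.

Up to a positive factor and an error $O(|\mu|^2)$, $\mathcal G_\pm(0,\mu)$ is the second variation of $\mathcal J_\mu$ on the corresponding mode, namely
$$\int_0^T\alpha\,|g_\pm'+i\mu_\pm g_\pm|^2+\big(W''(v)+q_{\hat k_\pm}\big)|g_\pm|^2\,d\tau.$$
This expression does not depend on $\mu_\mp$. Its derivative in $\mu_\pm$ at $0$ is $2\int_0^T\alpha\operatorname{Im}(\bar g_\pm g_\pm')$. The integrand is a nonzero constant, since it is a multiple of the Wronskian of $g_\pm$ and $\bar g_\pm$, which have the distinct multipliers $i$ and $-i$.

Thus $D_\mu\mathcal G(0,0)$ is invertible. For $a_+=a_-=a>0$ small, we can solve $\mathcal G=0$ with $\mu=O(a)$. We obtain exact solutions
$$U_a=v+a\sum_\pm\operatorname{Re}\big(f_\pm e^{i\theta_\pm}\big)+O(a^2)\quad\text{in }C^2(\mathbb T).$$

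### Step 6. Failure of (M)

The variables $\tau,\theta_+,\theta_-$ can be prescribed independently by choosing $x$. By (6.6), at a suitable point with $\tau=\tau_*$,
$$E(\nabla u)-W(u)=a\Psi(\tau_*)+O(a^2).$$
The endpoints of the range $I$ of $u$ are
$$s_\pm\pm a\big(|g_+(\tau_\pm)|+|g_-(\tau_\pm)|\big)+o(a).$$
At $\tau_\pm$ we have $v'=0$, so $|\psi|=|W'(s_\pm)|\,|g|$ for each mode. Since $W\ge0$ on $[s_-,s_+]$ and its zeros are simple,
$$\min_IW=-a\max\{\Psi(\tau_+),\Psi(\tau_-)\}+o(a).$$
By Claim A, (M) fails for small $a>0$.

Finally, add a constant to $W$ so that $\min_IW$ is positive but smaller than the amount by which (M) fails. Then $E(\nabla u)>W(u)$ somewhere. Outside $I$, redefine $W$ so that it is smooth and nonnegative, with exactly one zero on each side of $I$, both nondegenerate. This does not affect the equation for $u$. ∎

**Even Lagrangians.** Let $L$ be as in Theorem 3, and suppose that it is even and satisfies (H). Each $K_t$ is symmetric, so $z=0$ and $\sigma_t=r(t)\sigma_1$. By (2.1), $\sigma_t(p)/\sqrt{2t}\to\sqrt{D^2L(0)[p]}$ as $t\to0$. Hence $\sigma_1$ is a multiple of this Euclidean norm. By Lemma 2.1(b), $L$ is a function of that norm. This proves the assertion in item 4 of the introduction, whose converse is contained in item 1.
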